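\documentclass[amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ca}[1]{{\cal #1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Locating a CFT via the concavity of the ground-state energy on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ground-state energy of a unitary field theory on a 2-sphere is a concave function of the area. This holds at every radius and coupling strength, for all deformations of a three-dimensional CFT by scalars of dimension $\Delta<5/2$, and the concavity is strict unless the deformation vanishes. We write the second derivative as an exact sum rule for the trace of the stress tensor, and fix its sign by reflection positivity and causality.
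This turns Wiese's perturbative criterion for locating a CFT on the fuzzy sphere into a global one. If the energy of $N$ orbitals is fitted to $E_0N+E_1+E_{3/2}/\sqrt N$, then in the scaling limit $E_{3/2}$ vanishes at the CFT and is negative everywhere else. No longer fit has this property. In particular, the five-term fit now in use changes sign along every flow into a gapped phase.
\end{abstract}

\maketitle

\section{Introduction}

Fermions in the lowest Landau level of a sphere regularize three-dimensional conformal field theories (CFTs) while keeping rotation invariance exact \cite{Zhu}. The number $N$ of orbitals measures the area of this fuzzy sphere. Many universality classes have been realized in this way \cite{HeZhu}, and each study begins by tuning the couplings to the transition. This is commonly done by comparing excited states with CFT predictions \cite{Zhu,Lauchli}. Conformal symmetry can also be tested by constructing its generators, from the Hamiltonian \cite{Generators} or from the ground-state wave function \cite{Camasca}.

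Wiese \cite{Wiese} proposed a criterion which needs only the ground-state (GS) energy. One fits
\be\label{fit}
\frac{E_{\rm GS}}{N}=E_0+\frac{E_1}{N}+\frac{E_{3/2}}{N^{3/2}}+\frac{E_2}{N^2}+\frac{E_{5/2}}{N^{5/2}}
\ee
and minimizes $\chi:=E_{3/2}/E_0$, where $E_0<0$. This reproduces the Ising critical line. Baran \cite{Baran} confirmed the analysis and extended it to the $O(2)$ model. The theoretical support for the criterion is second-order conformal perturbation theory, which can at best give a local extremum. Numerically, $\chi$ takes both signs and depends strongly on where the fit is truncated \cite{Baran}. It has thus remained open whether the GS energy distinguishes a CFT from its finite deformations.

Here we show that it does. The distinguishing quantity is the second derivative of the energy with respect to the area, and its sign follows from general principles of field theory, with no expansion in the couplings.

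\section{Area dependence of the ground-state energy}

In dimension $d=2$, the energy density on a circle of length $l$ has the finite-size correction $-\pi c/(6l^2)$ \cite{BCN}. Critical points can be found as stationary points of the effective central charge defined by this term \cite{JW}. There is also a non-perturbative statement. Delacr\'etaz, Fitzpatrick, Katz and Walters \cite{DFKW} observed that entropy density divided by temperature is monotonic, because sound cannot outrun light. After exchanging space and Euclidean time, this says that the GS energy density is concave in $1/l^2$.

In $d=4$, the $a$-theorem was obtained by restoring conformal symmetry through space-time dependent couplings, and applying a dispersion relation \cite{KS}. We use both ideas below.

In $d=3$, the entanglement entropy of a disk is concave in its radius \cite{CH}. Less is known for energies and free energies. The free energy on $S^3$, with its local terms filtered out, is monotonic to second order in the coupling but not beyond \cite{SS}. On $S^2\times\mathbb R$, the sign of the dependence on the {\em shape} of the sphere has been studied in holographic and free theories, and for small distortions in any CFT \cite{Wiseman}. Static scalar deformations have been treated at second order \cite{BM,PB}. We know of no general non-perturbative inequality for the dependence on its {\em size}.

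Let $E(R)$ be the GS energy on a sphere of radius $R$ and area $A=4\pi R^2$. The cosmological and Einstein counter-terms add to $E$ a linear function of $A$. The simplest unambiguous quantity is therefore
\be\label{Cdef}
\ca C:=-4RA^2\,\frac{\rmd^2E}{\rmd A^2}=-(D-1)(D-3)\,\ca E,\qquad \ca E:=RE,\quad D:=R\,\partial_R .
\ee
It is dimensionless. It vanishes for a CFT, which in odd dimensions has no Casimir energy on the sphere (see e.g.\ \cite{Lauchli}).

Now deform a unitary CFT by any set of scalar primaries with dimensions $\Delta_i<5/2$ and real couplings $\lambda_i$. Under the standard assumptions listed in section \ref{s:model}, our main result is that
\be\label{main}
\boxed{\ \ca C>0\quad\mbox{for every $R$, unless all $\lambda_i$ vanish.}\ }
\ee
Equivalently, $E/A$ is strictly concave in $1/R^2$, in close analogy with $d=2$. The condition on $\Delta_i$ holds for every transition whose correlation-length exponent is below 2. It covers the thermal and magnetic deformations of the Ising and $O(n)$ CFTs, on both sides of the transition. It also covers $\phi^4$ theory at any coupling, viewed as a deformation of the free scalar.

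Note that \Eq{main} is not the familiar concavity of a GS energy in a parameter on which the Hamiltonian depends linearly. The Hamiltonian is not linear in $A$, and the proof needs relativistic causality.

\section{Non-perturbative analysis of the ground-state energy}

\subsection{Model and assumptions}\label{s:model}

We set the speed of light to one and rescale to the unit sphere. Then $\ca E$ is the lowest eigenvalue of
\be
H=H_{\rm CFT}+\sum_i\lambda_i\int\rmd\Omega\,\ca X_i .
\ee
The radius enters only through the dimensionless couplings,
\be
D\lambda_i=B_i(\lambda)=y_i\lambda_i+\dots,\qquad y_i:=3-\Delta_i>\tfrac12 .
\ee
The dots stand for polynomial terms, which appear when dimensions are resonant, as in $\phi^4$ theory. We include the identity among the $\ca X_i$, without counting it as a deformation, and set the Einstein counter-term to zero. Repeated indices are summed.

Let $\Theta:=B_i\ca X_i$, and let $G(\tau,\theta)$ be its connected 2-point function at Euclidean time separation $\tau$ and angle $\theta$. Define the susceptibilities
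\be\label{Pidef}
\Pi_\ell(z):=\int\rmd\tau\,\rmd\Omega\,\cosh(\sqrt z\,\tau)\,P_\ell(\cos\theta)\,G(\tau,\theta).
\ee
Contact terms are included. A small real-time modulation $\delta\lambda_i=B_i\sigma$ with $\sigma\propto P_\ell(\cos\theta)\rme^{-i\omega t}$ thus induces $B_i\,\delta\langle\ca X_i\rangle=-\Pi_\ell(\omega^2)\sigma$.

We assume the following properties of a unitary relativistic field theory.

({\em i}) {\em Ward identities.} The theory is covariant under conformal transformations with local scale factor $1+\sigma$, provided the couplings are transformed by $\delta\lambda_i=B_i\sigma$ \cite{Osborn,KS}. For space-time dependent couplings, and signature $(-++)$,\footnote{For $y_i>1/2$, power counting leaves room for only two further terms in the trace, $\Box\lambda_i$ and $\lambda_i$ times the curvature, both with $y_i=1$. The first is removed by a counter-term, and the second is excluded by Wess--Zumino consistency.}
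\be\label{Ward}
\nabla_\mu\langle T^\mu{}_\nu\rangle=-\langle\ca X_i\rangle\,\partial_\nu\lambda_i,\qquad
\langle T^\mu{}_\mu\rangle=-B_i\langle\ca X_i\rangle .
\ee

({\em ii}) {\em Large and small distances.} On the finite sphere the GS is unique and separated by a gap, however small. Short distances are governed by the CFT. Hence $G\simeq a\,r^{-2\Delta}$ for $r^2=\tau^2+\theta^2\to0$, where $a>0$ and $\Delta$ is the largest dimension present in $\Theta$. By power counting, the contact term in \Eq{Pidef} is a constant, and it is absent for $\Delta<3/2$.

Set $L=\ell(\ell+1)$. Since $|1-\cos(k\tau)P_\ell(\cos\theta)|\le\min\{2,(L+k^2)r^2\}$ and $\Delta<5/2$, it follows that for real $k$
\be\label{growth}
|\Pi_\ell(-k^2)|\le{\rm const}\times(1+L+k^2)^\gamma\qquad\mbox{for some }0<\gamma<1 .
\ee

({\em iii}) {\em Reflection positivity across the equator.} The theory continues to a unitary theory on ${\rm dS}_2\times\mathbb R$, where the sphere becomes de Sitter space and $\tau$ is a spatial coordinate. We use this through the K\"all\'en--Lehmann representation \cite{KL}: at fixed real momentum $k$ along $\tau$, the 2-point function is a positive superposition of a constant and of free propagators $(m^2-\nabla^2)^{-1}$ on $S^2$ with $m^2>0$. By \Eq{growth} one subtraction suffices, so
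\begin{align}
\Pi_\ell(-k^2)&=w_k\,\delta_{\ell0}+\Pi\big(\ell(\ell+1),-k^2\big),\nonumber\\
\Pi(L,-k^2)&:=\Pi_1(-k^2)+\int\rmd\rho_k(m^2)\left[\frac1{m^2+L}-\frac1{m^2+2}\right],\label{KL}
\end{align}
with $w_k\ge0$ and $\rho_k=\rho_{-k}\ge0$. This makes $L$ a continuous variable, and gives
\be\label{upper}
\Pi(L,z)\le\Pi_0(z)\qquad\mbox{for }L>0,\ z\le0 .
\ee

({\em iv}) {\em Microcausality.} On ${\rm dS}_2\times\mathbb R$, local operators commute at spacelike separation.

The energy density $T_{00}$ is also a scalar on the sphere. Its 2-point function obeys ({\em iii}) and ({\em iv}) as well, with a larger $\gamma$ and correspondingly more subtractions.

\subsection{Consequences of causality}

Appendix \ref{a:disp} derives two properties from ({\em ii})--({\em iv}).

({\em a}) $\Pi(L,z)$ extends analytically to $\re\sqrt z<\re\sqrt L$. The same holds for the susceptibility of $T_{00}$.

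({\em b}) For $0<\beta<1$ and $c\ge0$, consider the restriction to a straight line,
\be\label{Phi}
\Phi_{\beta,c}(L):=\Pi\big(L,\beta^2(L-c)\big).
\ee
It is $\ca O(L^\gamma)$ at large $L$. For $c>0$ there is a positive measure $\mu$ on $m^2\ge0$ such that
\be\label{disp}
-\Phi_{\beta,c}'(L)=\int\frac{\rmd\mu(m^2)}{(m^2+L)^2},\qquad L>0 .
\ee
In particular, $\Phi_{\beta,c}$ is non-increasing and convex.

As $\Pi_\ell(\omega^2)$ is singular at the excitation energies, ({\em a}) implies that every state of spin $\ell$ created from the GS by $\Theta$ or $T_{00}$ has excitation energy
\be\label{gap}
\omega\ge\sqrt{\ell(\ell+1)} .
\ee
As a check, the lowest spin-$\ell$ descendant of a scalar primary has $\omega=\Delta+\ell$. It satisfies \Eq{gap} for all $\ell$ exactly when $\Delta\ge1/2$, which is the unitarity bound.

\subsection{An exact sum rule}

Denote the GS energy density by $e=\ca E/4\pi$ and the pressure by $\ca P$. Set $\Theta_1:=\langle\Theta\rangle$ and $\Theta_2:=B_j(\partial_jB_i)\langle\ca X_i\rangle$. Since $D=B_i\partial_i$ and $\partial_i\ca E=4\pi\langle\ca X_i\rangle$, we have
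\be\label{DE}
D\ca E=4\pi\Theta_1,\qquad D^2\ca E=4\pi\big[\Theta_2-\Pi_0(0)\big].
\ee
Inserting this into \Eq{Cdef} gives
\be\label{C1}
\frac{\ca C}{4\pi}=\Pi_0(0)-(\Theta_2-3\Theta_1)-(3e-\Theta_1).
\ee
We now convert the two brackets into 2-point functions.

Modulate the couplings by $\delta\lambda_i=B_i\sigma$ with $\sigma\propto\cos\theta\,\rme^{-i\omega t}$, and put $z=\omega^2$. Traceless symmetric tensor harmonics on $S^2$ start at $\ell=2$, so the induced stress is a pure pressure. With $j$ the induced energy current, the linearization of \Eq{Ward} reads
\begin{align}
\partial_t\,\delta e+\nabla\cdot j&=\Theta_1\,\partial_t\sigma,\nonumber\\
\partial_t\,j+\nabla\delta\ca P&=-\Theta_1\nabla\sigma,\\
\delta e-2\,\delta\ca P&=\big[\Theta_2-\Pi_1(z)\big]\sigma .\nonumber
\end{align}
Since $\nabla^2\sigma=-2\sigma$, the first two lines give $z(\delta e-\Theta_1\sigma)=2(\delta\ca P+\Theta_1\sigma)$. Eliminating $\delta\ca P$ with the third line,
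\be\label{response}
\Pi_1(z)=\Theta_2-3\Theta_1+(z-1)\left[\frac{\delta e}{\sigma}-\Theta_1\right].
\ee
By \Eq{gap}, both $\Pi_1$ and $\delta e/\sigma$ are regular for $z<2$.

At $z=1$ the response is fixed by symmetry. The vector field $\sin t\cos\theta\,\partial_t+\cos t\sin\theta\,\partial_\theta$ generates a conformal transformation with $\sigma=\cos t\cos\theta$. By ({\em i}), it maps the GS to a periodic solution of the modulated problem. The stress tensor has dimension 3 and the GS carries no current, so this solution has $\delta e=3e\sigma$. Any other solution with the same spin and frequency differs from it by a free oscillation with $\ell=\omega=1$. By \Eq{gap}, such an oscillation does not contribute to $\delta e$. Hence $\delta e/\sigma=3e$ at $z=1$, and \Eq{response} yields
\be\label{two}
\Pi_1(1)=\Theta_2-3\Theta_1,\qquad \Pi_1'(1)=3e-\Theta_1 .
\ee
These are the two brackets of \Eq{C1}. We obtain
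\be\label{sumrule}
\boxed{\ \frac{\ca C}{4\pi}=\Pi_0(0)-\Pi_1(1)-\Pi_1'(1).\ }
\ee
The constant contact term cancels, as it must.

\subsection{Sign of the sum rule}

\Eq{sumrule} compares the points $(L,z)=(0,0)$ and $(2,1)$. The lines \eqref{Phi} through the second point have $c=2-1/\beta^2$, so \Eq{disp} applies for $1/2<\beta^2<1$. We use both ends of this interval.

First, each of these lines gives $(\partial_L+\beta^2\partial_z)\Pi(2,1)\le0$. Letting $\beta\to1$,
\be\label{null}
\ca N:=-(\partial_L+\partial_z)\Pi(2,1)\ge0 .
\ee

Second, for $\beta^2\to1/2$ the line passes through the origin. By ({\em a}), $\Phi_{\beta,c}$ and its derivatives converge for $L>0$ to those of
\be
\Phi(L):=\Pi(L,L/2),
\ee
which is therefore convex. For $0<L'<c$ and any $L>0$, \Eq{upper} and convexity give
\be
\Pi_0\big(\beta^2(L'-c)\big)\ge\Phi_{\beta,c}(L')\ge\Phi_{\beta,c}(L)+(L'-L)\,\Phi'_{\beta,c}(L).
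\ee
Send $L'\to0$ and then $\beta^2\to1/2$. Because of the gap, $\Pi_0$ is continuous at $z=0$, so
\be\label{tangent}
\Pi_0(0)\ge\Phi(L)-L\Phi'(L)=\Phi(2)-2\Phi'(2)+\int_L^2\rmd x\,x\,\Phi''(x).
\ee
By definition,
\be\label{Phi2}
\Phi(2)=\Pi_1(1),\qquad -2\Phi'(2)=\Pi_1'(1)+2\ca N .
\ee
Taking $L\to0$ in \Eq{tangent} and using the sum rule, we arrive at
\be\label{bound}
\boxed{\ \frac{\ca C}{4\pi}\ \ge\ 2\ca N+\int_0^2\rmd L\,L\,\Phi''(L)\ \ge\ 0 .\ }
\ee

It remains to exclude equality. Suppose that $\ca C=0$ at some radius, although the deformation is nonzero. Then $\ca N=0$, and $\Phi''=0$ for $0<L<2$. Being analytic and $\ca O(L^\gamma)$, $\Phi$ is constant, and \Eq{Phi2} gives
\be
0=\Pi_1'(1)=\frac12\int\rmd\tau\,\tau\sinh\tau\;G_1(\tau),\qquad G_1(\tau):=\int\rmd\Omega\,\cos\theta\,G(\tau,\theta).
\ee
For $\tau\neq0$, $G_1$ is a sum of exponentials with non-negative weights, so it vanishes. There are two cases.
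\begin{itemize}
\item If $\Delta\ge1$, then ({\em ii}) implies $G_1\to+\infty$ for $\tau\to0$, a contradiction.
\item If $\Delta<1$, then $G$ is integrable and has no contact term. Hence $\Pi_1(-k^2)=0$, and $\Pi_\ell(-k^2)\to0$ for $\ell\to\infty$. \Eq{KL} then forces $\rho_k=0$, so $G$ is independent of $\theta$. This again contradicts ({\em ii}).
\end{itemize}
This proves \Eq{main}.

\subsection{Locating the critical point}\label{s:locate}

To apply the result to the fuzzy sphere, we assume that the microscopic model has the deformed CFT as its scaling limit. Choose units with $R^2=N$. For $N\to\infty$ at fixed dimensionless couplings $\lambda_i$, the assumption is that
\be\label{scaling}
E_{\rm GS}=a_0N+a_1+\frac{v_{\rm F}}{\sqrt N}\big[\ca E(\lambda)+o(1)\big],
\ee
uniformly on compact sets of $\lambda$. Here $a_0$, $a_1$ and the velocity $v_{\rm F}>0$ depend on the microscopic couplings only.

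Take three sizes $N_1<N_2<N_3$ with fixed ratios and the same microscopic couplings, and keep only the first three terms of \Eq{fit}. Then $E_{3/2}$ is the second divided difference of $E_{\rm GS}$, divided by that of $N^{-1/2}$. A second divided difference is proportional to the average of the second derivative with weight $\Lambda(N)$, the tent function on $[N_1,N_3]$ with its peak at $N_2$. Now
\be
\partial_N^2\big(\ca E/\sqrt N\big)=-\tfrac14\,\ca C\,N^{-5/2},\qquad \partial_N^2N^{-1/2}=\tfrac34N^{-5/2}.
\ee
In the scaling limit this gives
\be\label{criterion}
\boxed{\ E_{3/2}=-\frac{v_{\rm F}}3\,\frac{\int\rmd N\,\Lambda(N)\,N^{-5/2}\,\ca C}{\int\rmd N\,\Lambda(N)\,N^{-5/2}}\ \le\ 0,\ }
\ee
with equality only at the CFT.

Thus the CFT is the only zero and the unique global minimum of the three-term $\chi$. Take any compact window of $\lambda$ containing the origin, however large. By uniform convergence, the minimizer of $\chi$ in this window tends to $\lambda=0$ as $N\to\infty$. This holds for any number of couplings, and needs no knowledge of the critical exponents. Since the minimum is a zero, it is unchanged if $|E_0|$ is replaced by any other positive normalization, such as the rescaled gaps used in \cite{Wiese}. Appendix \ref{a:fits} shows that all longer fits lose the global property.

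\subsection{Expansion around the CFT}

For a unit-normalized primary of dimension $\Delta=3-y$ in the undeformed theory, \Eq{Pidef} is a standard massless one-loop integral,
\be\label{PiCFT}
\Pi^{\rm CFT}_\ell(\omega^2)=\pi^{3/2}\,\frac{\Gamma(\frac32-\Delta)}{\Gamma(\Delta)}\prod_\pm\frac{\Gamma\big(\frac{\Delta+\ell\pm\omega}2\big)}{\Gamma\big(\frac{y+\ell\pm\omega}2\big)} .
\ee
Its value $S$ at $\ell=\omega=0$ was given in \cite{BM}. This provides an independent test of the sum rule. At $\ell=z=1$, \Eq{PiCFT} has the value $S\Delta/y$ and the $z$-derivative $S(y-\Delta)/(2y^2)$. With $\Theta=y\lambda\ca X$, \Eq{sumrule} predicts
\be
\ca C=4\pi\lambda^2S\Big[y^2-y\Delta-\frac{y-\Delta}2\Big]=2\pi\lambda^2S\,(2y-1)(2y-3).
\ee
The same result follows directly from \Eq{Cdef}, using $\ca E=-2\pi S\lambda^2$ and $\lambda\propto R^y$. For several couplings,
\be\label{Hessian}
\ca C=8\pi^{5/2}\sum_i\frac{\Gamma(\frac72-\Delta_i)\,\Gamma(\frac{\Delta_i}2)^2}{\Gamma(\Delta_i)\,\Gamma(\frac{3-\Delta_i}2)^2}\,\lambda_i^2+\ca O(\lambda^3).
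\ee
The minimum is therefore non-degenerate, and \Eq{Hessian} supplies the amplitudes left open in \cite{Wiese}. The sign change of $S$ at $\Delta=3/2$ is cancelled by the factor $2y-3$, as was noticed on $S^3$ in \cite{SS}.

An irrelevant coupling does not define a continuum theory by itself, and is not covered by \Eq{main}. Indeed, the amplitude in \Eq{Hessian} is negative when continued to the Ising value $\Delta_{\epsilon'}\approx3.83$ \cite{PRV}. Our result thus locates the transition, but does not select a sweet spot along the critical line.

\subsection{Coupling to the curvature}

One important correction to scaling can be included exactly. On the fuzzy sphere the relevant coupling may contain a term proportional to the curvature \cite{Lauchli},
\be
\lambda=\lambda^{(0)}R^y+\kappa,\qquad\kappa=\kappa^{(0)}R^{y-2}.
\ee
For the Ising energy operator, $\Delta\approx1.41$ and $\kappa\sim R^{-0.41}$, which decays more slowly than the coupling of $\epsilon'$.

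Consider a single operator with $\Delta<3/2$. Let $D$, and hence $\ca C$, now refer to the total dependence on $R$. Then $D\lambda=y\lambda-2\kappa$ and $D^2\lambda=y^2\lambda-4(y-1)\kappa$. Eqs.~\eqref{DE} and \eqref{two} were derived at given $\lambda$, and state that
\be
(y\lambda)^2\ca E''(\lambda)=-4\pi\Pi_0(0),\qquad \Delta\,y\lambda\,\ca E'(\lambda)=-4\pi\Pi_1(1).
\ee
With $\eta:=2\kappa/(y\lambda)$, the chain rule turns \Eq{sumrule} into
\be\label{Ceta}
\frac{\ca C}{4\pi}=\big[\Pi_0(0)-\Pi_1(1)-\Pi_1'(1)\big]-2\eta\big[\Pi_0(0)-\Pi_1(1)\big]+\eta^2\,\Pi_0(0).
\ee
For $\Delta<3/2$, $\Phi_{\beta,c}$ vanishes at infinity (appendix \ref{a:disp}), so it equals $\int\rmd\mu/(m^2+L)$. A pointwise limit of such Stieltjes functions has the same form, up to a non-negative constant. This applies to $\Phi$, which by \Eq{tangent} is bounded by $\Pi_0(0)$. We can therefore write
\be
\Pi_0(0)-\Phi(L)=\int\rmd\nu(m^2)\,\frac{L}{m^2+L}.
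\ee
Here $\nu\geq 0$ has total mass $\Pi_0(0)$, and consists of $\rmd\mu/m^2$ together with possible atoms at $0$ and $\infty$. Put $u:=2/(m^2+2)$. The second bracket in \Eq{Ceta} is $\int u\,\rmd\nu$, and by \Eq{Phi2} the first is $\int u^2\rmd\nu+2\ca N$. Hence
\be
\frac{\ca C}{4\pi}=\int\rmd\nu\,(u-\eta)^2+2\ca N\ \ge\ 0 .
\ee
The case $\lambda=0$ follows by continuity. Concavity thus survives a curvature coupling of any size and sign.

\subsection{Universality and a monotonic function}

Ref.~\cite{Wiese} asked whether $E_{3/2}$ is related to the $F$-function, and suspected that it simply vanishes at the CFT. As recalled above, it does. The GS energy nevertheless contains a different monotonic quantity,
\be
\alpha(R):=E-A\frac{\rmd E}{\rmd A},\qquad\frac{\rmd\alpha}{\rmd R}=\frac{\ca C}{2R^2}>0 .
\ee
This is the running value of $E_1$, i.e.\ of the induced Einstein term. Its total change $\int_0^\infty\rmd R\,\ca C/(2R^2)$ converges at small $R$ precisely for $\Delta<5/2$. The sign of this total change is known from the Adler--Zee formula \cite{CMT}. \Eq{main} shows that the GS energy interpolates monotonically between the two ends.

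\section{Conclusion}

We have derived that the GS energy on a 2-sphere is strictly concave in the area, for every deformation of a unitary CFT by scalars with $\Delta<5/2$. In this class, the energies at three sizes decide whether the theory is conformal: they lie on a straight line as a function of the area if and only if it is. For the fuzzy sphere, this replaces a local, second-order argument by a global variational principle, and singles out the only truncation of the fit for which the principle holds.

There are two limitations. First, for $5/2\le\Delta<3$ the amplitude \eqref{Hessian} is still positive, but a second subtraction is needed and our proof of \Eq{null} does not apply. Second, \Eq{criterion} concerns the scaling limit. At finite $N$ there are corrections whose sign we do not control, among them one of order $N^{-1/2}$ from $E_2$. Ref.~\cite{Wiese} found the three-term fit unusable for $N\le17$, and we make no claim of better numerical accuracy at such sizes. The longer fits used there obey an averaged form of our inequality, \Eq{average}, which could be compared with existing data.

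\appendix

\section{Dispersion relations}\label{a:disp}

We prove properties ({\em a}) and ({\em b}). The idea is that $\Pi$ is the response function of an auxiliary causal medium in flat $1+1$ dimensions, with $\sqrt{L-c}$ as Laplace variable. One can then write dispersion relations along tilted lines in frequency and momentum. For flat media these go back to Leontovich \cite{Leontovich}, and their positivity was studied in \cite{Creminelli}.

\subsection{Transfer to flat space}

Fix $c\ge0$, and set $L=p^2+c$ and $M^2=m^2+c$. For $\re p>0$ we have $|M^2+p^2|\ge(m^2+|p|^2)\,\re p/|p|$. Compare the integral in \Eq{KL} with its value at the smallest $\ell\ge2$ for which $\ell(\ell+1)\ge|p|^2$. Using \Eq{growth}, this gives
\be\label{halfplane}
|\Pi(p^2+c,-k^2)|\le{\rm const}\times\frac{|p|}{\re p}\,\big(1+|p|^{-2}\big)\big(1+|p|^2+k^2\big)^\gamma .
\ee
A function analytic in $\re p>0$ with such a bound is the transform of a tempered distribution $K$ supported in $t\ge0$,
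\be\label{Laplace}
\Pi(p^2+c,-k^2)=\int\rmd t\,\rmd\tau\;\rme^{-pt+ik\tau}K(t,\tau).
\ee
Here $t$ is an auxiliary time. The subtractions drop out of the odd part of $K$,
\be\label{odd}
K(t,\tau)-K(-t,-\tau)=\int\frac{\rmd k}{2\pi}\,\rme^{-ik\tau}\int\rmd\rho_k(m^2)\,\frac{\sin Mt}{M}.
\ee

We claim that $K$ is supported in the cone $t\ge|\tau|$. Let $h(\tau)$ be a test function with compact support in $|\tau|>T$, and define the signed measure
\be
\rho_h:=\int\rmd\tau\,h(\tau)\int\frac{\rmd k}{2\pi}\,\rme^{-ik\tau}\rho_k .
\ee
On ${\rm dS}_2$, the commutator of a free field at proper time separation $t$ is $P_{-1/2+is}(\cosh t)$ with $s^2=m^2-1/4$, up to a factor independent of the mass. Assumption ({\em iv}) thus states that, as a distribution,
\be\label{micro}
\int\rmd\rho_h(m^2)\,P_{-1/2+is}(\cosh t)=0\qquad\mbox{for }0\le t<T .
\ee
We now use the Paley--Wiener theorem for the Mehler--Fock transform \cite{Koornwinder}. It states that the functions
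\be
\int_0^\infty\rmd t\,\sinh t\;f(t)\,P_{-1/2+is}(\cosh t),
\ee
with $f$ smooth, even and supported in $[-T',T']$, are exactly the even entire functions of $s$ bounded by $C_n(1+|s|)^{-n}\rme^{T'|{\rm Im}\,s|}$ for all $n$. By \Eq{micro}, $\rho_h$ annihilates all of these if $T'<T$.

Let $\varphi$ be a test function supported in $(0,T')$. Since $M^2=s^2+c+1/4$, the function $\int\rmd t\,\varphi(t)\sin(Mt)/M$ belongs to this class. By \Eq{odd}, $\int\rmd\tau\,hK$ therefore vanishes for $0<t<T$.

A term supported at $t=0$ would add a polynomial in $p$ to the Laplace transform of $\int\rmd\tau\,hK$, the rest of which decays exponentially. At $p^2+c=\ell(\ell+1)$ this transform is a Legendre coefficient of the smooth function $\int\rmd\tau\,h(\tau)G(\tau,\theta)$, and tends to zero for $\ell\to\infty$. The polynomial thus vanishes, which proves the claim.

We may now replace $ik$ in \Eq{Laplace} by a complex $\omega$. The result is even in $\omega$, and analytic for $|\re\omega|<\re p$. For $c=0$ this is property ({\em a}). So far only polynomial growth was used, so the argument also applies to $T_{00}$.

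\subsection{Growth along a line}

One has $\re\sqrt{L-c}\le\re\sqrt L$, because $2(\re\sqrt L)^2=|L|+\re L$. By ({\em a}), $\Phi_{\beta,c}$ is thus analytic on $\mathbb C\setminus(-\infty,0]$. By uniqueness of the analytic continuation,
\be\label{ray}
\Phi_{\beta,c}(p^2+c)=\int\rmd t\,\rmd\tau\;\rme^{-p(t-\beta\tau)}K(t,\tau),\qquad\re p>0 .
\ee
Let $b=(1-\beta)/2$. In a neighborhood of the cone, $\rme^{-(t-\beta\tau)+bt}$ coincides with a Schwartz function
\be
\phi(t,\tau)=\int\rmd q\,\rmd k\;\hat\phi(q,k)\,\rme^{-iqt+ik\tau}.
\ee
For real $p$, the exponential in \Eq{ray} can be replaced by $\rme^{-pbt}\phi(pt,p\tau)$. This yields
\be\label{smear}
\Phi_{\beta,c}(p^2+c)=\int\rmd q\,\rmd k\;\hat\phi(q,k)\,\Pi\big(p^2(b+iq)^2+c,\,-p^2k^2\big).
\ee
By \Eq{halfplane} this is $\ca O(p^{2\gamma})$, which is the first part of ({\em b}).

If $\Delta<3/2$, then $\Pi_\ell(-k^2)\to0$ for $\ell\to\infty$, uniformly in $k$, and \Eq{KL} needs no subtraction. The comparison leading to \Eq{halfplane} now bounds $|\Pi|$ by $|p|/\re p$ times a function which vanishes for $|p|\to\infty$. \Eq{smear} then gives $\Phi_{\beta,c}(\infty)=0$.

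\subsection{Positivity along a line}

Let $c>0$. \Eq{ray} is the Laplace transform of $J(t):=\int\rmd\tau\,K(t+\beta\tau,\tau)$. Since $\beta<1$, each line of integration meets the cone in a compact set. Hence $J$ is a tempered distribution supported in $t\ge0$, and we may insert a factor $\rme^{-\varepsilon\tau^2}$ and take $\varepsilon\to0$ at the end. Using \Eq{odd} and $\rho_k=\rho_{-k}$,
\be
J(t)-J(-t)=\lim_{\varepsilon\to0}\int\rmd k\int\rmd\rho_k(m^2)\,\delta_\varepsilon(k-\beta M)\,\frac{\sin Mt}{M},
\ee
where $\delta_\varepsilon$ is a normalized Gaussian.

For each $\varepsilon$, the right-hand side is the sine transform of a positive measure supported in $M\ge\sqrt c>0$. A distributional limit of such measures is again one. Therefore $J(t)-J(-t)=\int\rmd\mu(m^2)\sin(Mt)/M$, with a tempered $\mu\ge0$. This fixes $J$ up to even derivatives of $\delta(t)$, which add a polynomial in $L$ to $\Phi_{\beta,c}$. As $M^2+p^2=m^2+L$, we find for all sufficiently large $n$
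\be\label{nth}
(-1)^n\Phi_{\beta,c}^{(n)}(L)=n!\int\frac{\rmd\mu(m^2)}{(m^2+L)^{n+1}}\ge0 .
\ee
This holds first for $L>c$, and by analyticity for all $L>0$.

Finally we lower $n$. If \Eq{nth} holds for some $n\ge2$, then $\Phi_{\beta,c}^{(n-1)}$ is monotonic. Its limit at infinity is zero, since otherwise $|\Phi_{\beta,c}|$ would grow at least like $L^{n-1}$, contradicting $\gamma<1$. Integrating from $L$ to infinity gives \Eq{nth} for $n-1$. At $n=1$ we reach \Eq{disp}, which completes the proof of ({\em b}).

\section{Longer fits}\label{a:fits}

Suppose that $n\ge1$ terms beyond $E_{3/2}$ are kept, in steps of $N^{-1/2}$. \Eq{fit} is the case $n=2$. We apply the fit to the continuum energy on neighboring sizes. This matches $\ca E$ and its first $n+2$ derivatives to a combination of $R^3,R,1,R^{-1},\dots,R^{-n}$, and returns the coefficient of $1$. Hence
\be\label{En}
E^{(n)}_{3/2}=v_{\rm F}\Big(1-\frac D3\Big)(1-D)\prod_{j=1}^n\Big(1+\frac Dj\Big)\ca E=-\frac{v_{\rm F}}{3\,n!}\,\partial_R^n\big(R^n\ca C\big).
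\ee
By \Eq{Hessian}, $\ca C$ and its $D$-derivatives vanish for $R\to0$. Integrating \Eq{En} $n$ times and using \Eq{main},
\be\label{average}
\int_0^1\rmd x\,(1-x)^{n-1}E^{(n)}_{3/2}(xR)=-\frac{v_{\rm F}}{3n}\,\ca C(R)<0 .
\ee
Every fit thus has the expected sign on average. We now show that none has it pointwise.

Let $n\ge2$, and consider any flow into a gapped phase. At large $R$ the energy has a local expansion in the curvature, so $\ca E$ contains only odd powers of $R$, and $\ca C=c_1/R+c_3/R^3+\dots$. For $g:=R^n\ca C$, the combination $Rg^{(n-1)}-g^{(n-2)}$ vanishes at $R=0$. It also vanishes at infinity, where the term $c_1$ cancels. Its derivative is $Rg^{(n)}$, so
\be
\boxed{\ \int_0^\infty\rmd R\;R\,E^{(n)}_{3/2}(R)=0\qquad(n\ge2).\ }
\ee
By \Eq{average} the integrand is negative somewhere, so it must be positive elsewhere. Along every such flow, $\chi$ therefore has a zero away from the CFT, and falls below its CFT value. This is consistent with the regions of negative $\chi$ seen in \cite{Baran}.

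For $n=1$, a free Dirac fermion of mass $m>0$ is a counterexample. Its GS energy is $\ca E=-\sum_{j\ge1}2j\sqrt{j^2+m^2R^2}$. After renormalization, the Abel--Plana formula gives
\be
\ca E=\frac23(mR)^3+4\int_0^{mR}\rmd q\,\frac{q\sqrt{m^2R^2-q^2}}{\rme^{2\pi q}-1}
=\frac23(mR)^3+\frac{mR}6-\frac1{120\,mR}-\frac1{1008\,(mR)^3}+\dots
\ee
Thus $\ca C=1/(15\,mR)+1/[42(mR)^3]+\dots$ is positive at large $R$, as required by \Eq{main}. In contrast, $E^{(1)}_{3/2}\simeq v_{\rm F}/[63(mR)^3]$ has the wrong sign. The three-term fit is therefore the only member of this family for which the CFT is always the global minimum.

\end{document}
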